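# A coupling proof of the Gapeev–Shiryaev theorem on quickest detection for diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gapeev and Shiryaev described the optimal alarm for a change in the drift of a diffusion as the first time a weighted likelihood ratio reaches a boundary that depends on the current observation. The hard part of their theorem says that this boundary is monotone when the signal-to-noise ratio is monotone. The known proof, due to Ernst and Peskir, uses hypoellipticity and assumes analytic coefficients. We give a short coupling proof, valid for $C^1$ coefficients and for both linear and exponential delay penalties. We also prove the remaining assertions of the theorem, without local time–space calculus.

## 1. The theorem

### The detection problem

Let $\mu_0,\mu_1$ and $\sigma>0$ be $C^1$ functions on $(0,\infty)$. Put
$$r=\frac{\mu_1-\mu_0}{\sigma},\qquad \rho=r^2,$$
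and assume $0<|r|\le K$. In particular, $r$ has constant sign.

Under $P_\pi$, $0\le\pi<1$, the change point $\theta$ equals $0$ with probability $\pi$ and is otherwise exponential with rate $\lambda>0$. It is independent of a Brownian motion $B$. One observes
$$dX_t=\big(\mu_0(X_t)+1_{\{\theta\le t\}}(\mu_1-\mu_0)(X_t)\big)dt+\sigma(X_t)\,dB_t,\qquad X_0=x.$$
As in [GS], $X$ is assumed to stay in $(0,\infty)$. Let $\pi_t=P_\pi(\theta\le t\mid\mathcal F^X_t)$. For constants $k,\beta>0$ and $\phi\ge0$, define
$$L_t=\exp\Big(\int_0^t\frac r\sigma(X_s)\,\big(dX_s-\mu_0(X_s)ds\big)-\frac12\int_0^t\rho(X_s)\,ds\Big),$$
$$\Phi_t=\phi\,e^{\beta t}L_t+\lambda\int_0^te^{\beta(t-s)}\frac{L_t}{L_s}\,ds. \tag{1}$$
The problem is to find
$$V(\pi,\phi,x)=\inf_\tau E_\pi\Big[1-\pi_\tau+k\int_0^\tau(1-\pi_t)\Phi_t\,dt\Big], \tag{2}$$
where $\tau$ runs over finite stopping times of $X$. The exponential delay penalty $c(e^{\alpha t}-1)$ corresponds to $(k,\beta)=(c\alpha,\lambda+\alpha)$. The linear penalty $ct$ corresponds to $(k,\beta)=(c,\lambda)$. The Bayes risk is the value at $\phi=\pi/(1-\pi)$.

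### The free-boundary problem

Fix $z>0$ and put
$$F(x)=\int_z^x\frac{r(\xi)}{\sigma(\xi)}\,d\xi,\qquad y(\phi,x)=\log\phi-F(x).$$
The map $(\phi,x)\mapsto(\phi,y)$ is a homeomorphism of $(0,\infty)^2$ onto an open set $\mathcal O$. On $\mathcal O$ we regard $x$ as a function of $(\phi,y)$ and define
$$\mathcal A=(\lambda+\beta\phi)\,\partial_\phi+\tfrac12\rho(x)\phi^2\partial_\phi^2+b\,\partial_y,\qquad b=\frac\lambda\phi+\beta-\frac12\Big(\frac{\mu_1^2-\mu_0^2}{\sigma^2}+\sigma^2F''\Big)(x).$$

The operator of [GS, §3.6] sends $U=(1-\pi)H(\phi,y)$ to $(1-\pi)(\mathcal A-\lambda)H$, because its mixed derivative cancels the $\pi$-dependent part of the drift of $\phi$. So the free-boundary problem of [GS] asks for a function $H$ and a continuous $h:\mathbb R\to(0,\infty)$ such that
$$\begin{aligned}
&(\mathcal A-\lambda)H=-k\phi\ \text{ and }\ H<1&&\text{in } C=\{(\phi,y)\in\mathcal O:\phi<h(y)\},\\
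&H=1&&\text{on }\mathcal O\setminus C,\\
&H_\phi=0\ \text{ and }\ H_y\text{ exists}&&\text{on }\Gamma=\{(\phi,y)\in\mathcal O:\phi=h(y)\}.
\end{aligned}\tag{3}$$

Solutions are understood classically: $H$ is bounded and continuous, it is $C^{2,1}$ in $C$, and derivatives on $\Gamma$ are finite limits from within $C$. These conventions are implicit in [GS], whose proof uses $0\le U\le1$ and applies the formula of [P] for functions smooth up to the boundary. In [GS] the set $\mathcal O$ is taken to be $(0,\infty)\times\mathbb R$. To cover a smaller $\mathcal O$ as well, we require $h(y)\ge\lambda/k$ whenever $(h(y),y)\notin\mathcal O$.

**Theorem.**

**(a)** *We have $V(\pi,\phi,x)=(1-\pi)v(\phi,x)$ for a function $v\le1$. There is a function $g$ with*
$$\lambda/k<g(x)\le(2\lambda/k)\,e^{K^2/k}$$
*such that $v(\phi,x)=1$ exactly when $\phi\ge g(x)$. The time $\tau_*=\inf\{t\ge0:\Phi_t\ge g(X_t)\}$ is optimal in (2), and $E_\pi\tau_*<\infty$.*

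**(b)** *If $\rho$ is nondecreasing (nonincreasing), then so is $g$.*

**(c)** *Suppose that $(H,h)$ solves (3). Then*
$$V(\pi,\phi,x)=(1-\pi)H(\phi,y(\phi,x))\qquad(\phi>0),$$
*and $g(x)$ is the unique root $\phi$ of $\phi=h(y(\phi,x))$. If moreover $\rho$ is strictly monotone, then so is $g$.*

The two choices of $(k,\beta)$ give Theorem 3.4 of [GS], its main result, and the linear counterpart, Theorem 4.2. Changing $z$ only translates $y$, so one may put $z=x$ in the conclusion, as is done there.

### Previous work and what is new

Gapeev and Shiryaev [GS] obtain the formula for $V$ from Peskir's change-of-variable formula with local time on surfaces [P]. They argue for (b) by pathwise comparison. Ernst and Peskir [EP] pointed out that this comparison is inconclusive, and named the assertion the *Gapeev–Shiryaev conjecture*.

For sequential testing, Ernst and Peskir prove the conjecture by a time change, as in [AJO]. That method breaks down for quickest detection because $\Phi$ has a drift. For quickest detection with linear penalty, they prove it for analytic coefficients [EP, Theorem 6]. Their proof characterises the curves on which Hörmander's condition fails, develops a stochastic maximum principle for hypoelliptic equations, and treats the exceptional curves by approximation. It also covers $C^\infty$ coefficients when there are no such curves. I know of no other proof.

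This paper contributes the following.

1. **A coupling proof of (b).** It uses no partial differential equation and no regularity of the value function. To my knowledge it is the first complete proof under the hypotheses of [GS].
2. **A verification by the ordinary Itô formula.** It includes a proof that the root in (c) is unique.
3. **Fewer hypotheses.** We do not need the uniform integrability assumed in [GS, Lemma 3.1], bounded variation of $h$, the condition at $\phi=0+$, or uniqueness for (3). Solvability of (3), which is a hypothesis of the theorems in [GS], is assumed only in (c).

Besides basic stochastic calculus, we use two textbook facts.

**(W)** A stochastic differential equation in $\mathbb R^d$ with continuous coefficients has a weak solution up to its explosion time [IW, Chapter IV, Theorem 2.3].

**(S)** Let $Z$ be a continuous strong Markov process, and let $G$ be continuous with $E_z\sup_t|G(Z_t)|<\infty$. Suppose that $z\mapsto\inf_\tau E_zG(Z_\tau)$ is upper semicontinuous. If the first entry time into the set where this function equals $G$ is a.s. finite for every $z$, then that time is optimal [PS, Corollary 2.9].

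## 2. Removing the posterior probability

This reduction is standard; compare [JP]. Let $P$ be the law under which no change occurs. Under $P$,
$$dX=\mu_0(X)dt+\sigma(X)dB,\qquad dL=r(X)L\,dB,\qquad d\Phi=(\lambda+\beta\Phi)dt+r(X)\Phi\,dB. \tag{4}$$
The coefficients are locally Lipschitz, so the solution is strong and pathwise unique. The processes $X$ and $B$ generate the same augmented filtration. Since $r$ is bounded, $\sup_{s\le t}\Phi_s$ has moments of all orders.

Given $\theta=s$, the path of $X$ up to time $s$ has the same law as under $P$. Hence, for bounded $\tau$,
$$E_\pi[1-\pi_\tau]=P_\pi(\tau<\theta)=(1-\pi)Ee^{-\lambda\tau},$$
$$E_\pi[(1-\pi_t)\Phi_t;\,t<\tau]=E_\pi[\Phi_t;\,t<\tau\wedge\theta]=(1-\pi)e^{-\lambda t}E[\Phi_t;\,t<\tau].$$
So the cost of $\tau$ in (2) is $(1-\pi)J_{\phi,x}(\tau)$, where
$$J_{\phi,x}(\tau)=E\Big[e^{-\lambda\tau}+k\int_0^\tau e^{-\lambda t}\Phi_t\,dt\Big]=1+E\int_0^\tau e^{-\lambda t}(k\Phi_t-\lambda)\,dt. \tag{5}$$
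In both (2) and (5), the cost of a finite $\tau$ is the limit of the costs of $\tau\wedge n$. Thus bounded stopping times suffice, and
$$V=(1-\pi)v,\qquad v(\phi,x)=\inf_\tau J_{\phi,x}(\tau)\in[0,1].$$
By (1), $v$ is nondecreasing in $\phi$.

## 3. The coupling

An observer with a stronger signal can imitate one with a weaker signal by adding noise. This is the idea behind Blackwell's comparison of experiments [B]. Here the amount of noise must depend on the current states of both observers. We keep those states ordered by Doeblin's device of joining two paths when they meet.

**Lemma.** *Suppose that $\rho$ is nondecreasing and $x<x'$, or that $\rho$ is nonincreasing and $x>x'$. Then $v(\phi,x')\le v(\phi,x)$ for all $\phi\ge0$.*

**Proof.** *Step 1: construction.* Put $a(\xi,\xi')=\min\{1,r(\xi)/r(\xi')\}\in(0,1]$. With independent Brownian motions $B$ and $W$, consider the system
$$\begin{aligned}
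dX&=\mu_0(X)dt+\sigma(X)dB, & X_0&=x,\\
dX'&=\mu_0(X')dt+\sigma(X')dB', & X'_0&=x',
\end{aligned}$$
where
$$dB'=a(X,X')\,dB+\sqrt{1-a(X,X')^2}\;dW.$$
By (W), applied in logarithmic coordinates, it has a weak solution on some filtration $(\mathcal G_t)$. By Lévy's theorem, $B'$ is a $(\mathcal G_t)$-Brownian motion. Each coordinate therefore solves the first equation of (4), so there is no explosion.

From the first time that $X=X'$, replace $X'$ by $X$. Since $a=1$ on the diagonal, the modified pair still solves the system. The paths now never cross, so $\rho(X)\le\rho(X')$ and $a(X,X')=r(X)/r(X')$ at all times. Consequently
$$r(X')\,dB'=r(X)\,dB+q\,dW,\qquad q=r(X')\sqrt{1-a(X,X')^2}.$$
Let $L',\Phi'$ be the processes built from $X'$, with $\Phi'_0=\phi$. Since $B$ and $W$ are orthogonal,
$$L'=LM,\qquad M_t=\exp\Big(\int_0^tq\,dW-\frac12\int_0^tq^2\,ds\Big).$$

*Step 2: a rule for $X$ costs both observers the same.* Let $\tau$ be a bounded stopping time of $X$, and let $s\le t$. As $q$ is bounded, $M_t/M_s$ is a probability density. By Girsanov's theorem, $B$ remains a Brownian motion under this density. Both $\tau$ and $L$ are functionals of $B$, so
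$$E[L'_t/L'_s;\,t<\tau]=E[L_t/L_s;\,t<\tau]. \tag{6}$$
By (1), $E[\Phi'_t;t<\tau]=E[\Phi_t;t<\tau]$. Hence
$$J_{\phi,x}(\tau)=E\Big[e^{-\lambda\tau}+k\int_0^\tau e^{-\lambda t}\Phi'_t\,dt\Big]. \tag{7}$$

*Step 3: that rule is a mixture of rules for $X'$.* Let $R$ be the conditional distribution function of $\tau$ given the whole path of $B'$. The increments of $B'$ after time $t$ are independent of $\mathcal G_t$, so $R(t)=P(\tau\le t\mid\mathcal F^{B'}_t)$ a.s. For $0<p<1$, the quantile $\tau_p=\inf\{t:R(t)\ge p\}$ is therefore a bounded stopping time of $B'$, that is, of $X'$.

Given $B'$, the process $\Phi'$ is known, and $\tau$ has the law of $\tau_p$ with $p$ uniform. So (7) gives
$$J_{\phi,x}(\tau)=\int_0^1J_{\phi,x'}(\tau_p)\,dp\ge v(\phi,x').$$
Take the infimum over $\tau$. ∎

**Remark.** The lemma holds on any open interval, for locally Lipschitz $\mu_0$ and $\sigma>0$ with $X$ nonexplosive, and for any continuous nonvanishing $r$. If $r$ is unbounded, truncate $q$ and apply Fatou's lemma. This gives "$\le$" in (6), which is enough.

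## 4. Proof of (a) and (b)

*Step 1: stopping is optimal for large $\phi$.* Fix $N>(2\lambda/k)e^{K^2/k}$, so that $\int_{2\lambda/k}^N k/(K^2\phi)\,d\phi>1$. Choose a continuous probability density supported in $[2\lambda/k,N]$ and bounded by $k/(K^2\phi)$. Let $w$ have this density as its second derivative and vanish on $[N,\infty)$. Then $w\ge0$, $w'\le0$, and $w'=-1$ on $[0,2\lambda/k]$. It follows that
$$(\lambda+\beta\phi)w'+\tfrac12\rho(x)\phi^2w''-\lambda w\le k(\phi\wedge N)-\lambda.$$
Indeed, the left side is at most $-\lambda$ on $[0,2\lambda/k]$, at most $k\phi/2$ on $[2\lambda/k,N]$, and zero beyond $N$.

Define $\tilde J$ and $\tilde v$ by replacing $\Phi_t$ with $\Phi_t\wedge N$ in (5). For bounded $\tau$, Itô's formula gives
$$0\le E[e^{-\lambda\tau}w(\Phi_\tau)]\le w(\phi)+\tilde J_{\phi,x}(\tau)-1.$$
Thus $\tilde v=1$ for $\phi\ge N$.

*Step 2: the optimal rule.* The drift of $\Phi$ is at least $\lambda$ under $P$. The same holds under $P_\pi$, where the drift has the extra term $1_{\{\theta\le t\}}\rho(X)\Phi$. By optional stopping, $T_N=\inf\{t:\Phi_t\ge N\}$ has mean at most $N/\lambda$ under both measures.

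The solution of (4) is continuous in probability in its starting point. By bounded convergence, $\tilde J_{\phi,x}(\tau)$ is continuous in $(\phi,x)$ for each stopping time $\tau$ of $B$. So $\tilde v$ is upper semicontinuous, and $D=\{\tilde v=1\}$ is closed. By Step 1, the entry time $\tau_D$ of $(\Phi,X)$ into $D$ is at most $T_N$.

Apply (S) to $(\Phi,X)$, with time and accumulated cost as extra coordinates. It shows that $\tau_D$ is optimal for $\tilde v$. The truncation has no effect before $T_N$, so
$$v\le J(\tau_D)=\tilde J(\tau_D)=\tilde v\le v.$$
Hence $v=\tilde v$, and by Section 2 the time $\tau_D$ is optimal in (2). Since $D$ is closed and $v$ is nondecreasing in $\phi$, we have $D=\{\phi\ge g(x)\}$ with $g\le N$. Letting $N$ decrease gives the stated upper bound.

*Step 3: $g>\lambda/k$.* Start from $\phi=\lambda/k$. By (4) and the Itô isometry,
$$k\Phi_s-\lambda=\lambda r(x)B_s+o(\sqrt s)\quad\text{in }L^2\text{ as }s\downarrow0.$$
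Let $\tau=2t$ if $r(x)B_t<0$, and $\tau=t$ otherwise. Then (5) gives
$$J_{\phi,x}(\tau)-1=\lambda t\,E[r(x)B_t;\,r(x)B_t<0]+o(t^{3/2})=-\frac{\lambda|r(x)|}{\sqrt{2\pi}}\,t^{3/2}+o(t^{3/2}).$$
This is negative for small $t$. So $v(\lambda/k,x)<1$, which proves (a).

For (b), take $x,x'$ as in the lemma. Then $v(g(x'),x)\ge v(g(x'),x')=1$, so $g(x)\le g(x')$. ∎

## 5. Proof of (c)

Put $u=1-H$. This function is bounded, positive in $C$ and zero elsewhere, and
$$(\mathcal A-\lambda)u=k\phi-\lambda\quad\text{in }C. \tag{8}$$
By (3), $u_\phi$ and $u_y$ extend continuously to $C\cup\Gamma$. By (8), so does $u_{\phi\phi}$.

*Step 1: behaviour at the boundary.* Suppose that a parabola $\phi=\ell(y)$ touches $\Gamma$ from below at $y_0$. Then $u(\ell(y),y)\ge0$ vanishes at $y_0$, so its derivative $u_\phi\ell'+u_y$ vanishes there. (The chain rule holds for $\ell-\varepsilon$; let $\varepsilon\downarrow0$.) Thus $u_y=0$ at the touching point.

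Touching points are dense in $\Gamma$: minimise $h(y)+n(y-\bar y)^2$, for large $n$, over a small interval centred at $\bar y$. Hence $u=u_\phi=u_y=0$ on $\Gamma$, and (8) gives $\frac12\rho\phi^2u_{\phi\phi}=k\phi-\lambda$ there. If $(\phi_0,y_0)\in\Gamma$ corresponds to the state $x_0$, Taylor's formula in $\phi$ yields
$$\frac{u(\phi,y)}{(1-\phi/h(y))^2}\longrightarrow\frac{k\phi_0-\lambda}{\rho(x_0)}\qquad\text{as }(\phi,y)\to(\phi_0,y_0)\text{ in }C. \tag{9}$$
Since $u\ge0$, it follows that $h\ge\lambda/k$. So $k\phi-\lambda\ge0$ outside $C$.

*Step 2: $H$ is the value function.* Let $\phi>0$ and $Y=y(\Phi,X)$. Itô's formula gives $dY=b\,dt$, so $Z=(\Phi,Y)$ has generator $\mathcal A$. It stays in $\mathcal O$. We claim that, for bounded $\tau$,
$$E[e^{-\lambda\tau}u(Z_\tau)]=u(Z_0)+E\int_0^\tau e^{-\lambda t}(k\Phi_t-\lambda)1_C(Z_t)\,dt. \tag{10}$$

Take $f\in C^2$ with $f(s)=0$ for $s\le1$ and $f(s)=s$ for $s\ge2$. The functions $u_n=f(nu)/n$ are $C^{2,1}$ on all of $\mathcal O$, vanish near $\mathcal O\setminus C$, and converge uniformly to $u$. In $C$,
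$$\mathcal Au_n=f'(nu)\,\mathcal Au+\tfrac12\rho\phi^2\,nf''(nu)\,u_\phi^2.$$

The last term is controlled by Glaeser's inequality, which has a one-line proof. Near a given compact subset of $\mathcal O$, $u_\phi$ is Lipschitz in $\phi$ with some constant $m$, also across $\Gamma$. At points of that compact set where $u$ is small,
$$0\le u(\phi\pm\sqrt u,y)\le u\pm\sqrt u\,u_\phi+mu,\qquad\text{so}\qquad u_\phi^2\le(1+m)^2u.$$
Now $f''(nu)=0$ unless $1/n\le u\le2/n$. Hence $\mathcal Au_n\to1_C\,\mathcal Au$ pointwise, and boundedly on compact sets.

Apply Itô's formula to $e^{-\lambda t}u_n(Z_t)$, stopped at $\tau$ or on leaving a compact set, and take expectations. Let $n\to\infty$, and then let the compact sets exhaust $\mathcal O$. By (8) and dominated convergence we obtain (10).

The left side of (10) is nonnegative, and removing $1_C$ can only increase the right side. Hence $H(Z_0)\le J(\tau)$ for all bounded $\tau$. Conversely, let $T$ be the exit time of $Z$ from $C$. Then (10) gives
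$$J(T\wedge t)\le H(Z_0)+e^{-\lambda t}\sup u.$$
Letting $t\to\infty$, we conclude that $v(\phi,x)=H(\phi,y(\phi,x))$.

*Step 3: the root.* By Step 2 and (a), $\phi<g(x)$ if and only if $\phi<h(y(\phi,x))$. Since $h$ is continuous, $g(x)$ is a root.

Suppose that $\phi_1<\phi_2$ are two roots for the same $x$, and put $y_i=y(\phi_i,x)$. For $s<1$ close to $1$, the points $(s\phi_1,y_1)$ and $(s\phi_2,y_2)$ correspond to the same state $F^{-1}(F(x)+\log s)$. Since $v$ is nondecreasing in $\phi$,
$$u(s\phi_1,y_1)\ge u(s\phi_2,y_2).$$
Divide by $(1-s)^2$ and let $s\uparrow1$. By (9), $k\phi_1-\lambda\ge k\phi_2-\lambda$, a contradiction.

*Step 4: strict monotonicity.* Suppose that $\rho$ is strictly monotone but $g$ is not. By (b), $g$ equals a constant $g_0>\lambda/k$ on an open interval $I$. By Step 3, $h=g_0$ on the open interval $y(g_0,I)$. For $x\in I$, (9) then gives
$$1-v(\phi,x)\sim\frac{kg_0-\lambda}{\rho(x)}\Big(1-\frac\phi{g_0}\Big)^2\qquad\text{as }\phi\uparrow g_0.$$
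If $x,x'\in I$ and $\rho(x)<\rho(x')$, it follows that $v(\phi,x)<v(\phi,x')$ for $\phi$ just below $g_0$. This contradicts the lemma. ∎
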